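\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{enumitem,booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
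\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\hG}{\widehat G}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scn}{\mathrm{sc}}

\title[Sharp bounds for component groups and $L$-packets]
{Sharp bounds for component groups of Langlands parameters
and for the size of $L$-packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(G\) be a connected reductive group over a nonarchimedean local
field \(F\). The local Langlands correspondence indexes the members of
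an \(L\)-packet by enhancements of its parameter, that is, by
irreducible representations of a finite component group. Outside a few
families these groups are not known explicitly. In small residue
characteristic they can be large and nonabelian.

We determine how large they can be, with no hypothesis on \(F\) or on
the splitting field of \(G\). We bound their order in terms of the Chow
ring of the adjoint dual group, and we find the exact maximum for every
split simple type. For \(G_2,F_4,E_6,E_7,E_8\) the maxima are \(8\),
\(48\), \(3^6\), \(2^{11}\), \(2^{15}\). We then prove that a parameter
of a group of absolute semisimple rank \(r\) has at most \(4^r\)
relevant enhancements, and that this is best possible for every \(r\).
As an unconditional consequence, an irreducible smooth representation
of \(G(F)\) has at most \(4^r\) self-twists by characters of
\(G(F)/G_{\der}(F)\).
\end{abstract}
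\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

An \(L\)-packet of \(\SL_2(F)\) has at most four members, and one of
\(\SL_n(F)\) has at most \(n^2\); see \cite{GK}. These bounds do not
depend on the local field \(F\). We ask for the corresponding sharp
bounds for an arbitrary connected reductive group \(G\). For a
Langlands parameter \(\phi:W_F\times\SL_2(\C)\to{}^LG\), put
\begin{equation}\label{eq:component-group}
 S_\phi=Z_{\hG}(\phi),\qquad
 A_\phi=\pi_0\bigl(S_\phi/Z(\hG)^{W_F}\bigr).
\end{equation}
The packet of \(\phi\) is conjecturally indexed by its \emph{relevant
enhancements}. These are the irreducible representations of a central
extension of \(A_\phi\) with a prescribed character on the kernel
\cite{ArthurNote,KalethaRigid}. The question is therefore how large
\(A_\phi\) can be, and how many enhancements it can support.

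Our starting point is that the image of \(W_F\) is solvable. The
centralizer of \(\phi(W_F)\) is thus reached through a tower
\[
                  M_0\supset M_1\supset\cdots\supset M_d ,
\]
in which \(M_{i+1}\) is the fixed group of an automorphism of \(M_i\)
of prime order. Consider a single step, of order \(q\). New components
can appear, and Smith theory limits their number in terms of the
cohomology of \(M_i\) modulo \(q\). The next step may involve a
different prime, so no single cohomology theory controls the tower. We
show that the torsion at primes \(\ell\ne q\) cannot increase in a step
of order \(q\). This gives one numerical invariant which does not
increase at any step.

\subsection{The bounds and their input}

For a connected complex reductive group \(K\), put
\[
 \beta(K)=2^{\rk K}\prod_{\ell}
      \dim_{\F_\ell}\bigl(\mathrm{CH}^*(K)\otimes\F_\ell\bigr).
\]
The product is over all primes, and only the torsion primes of \(K\)
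contribute. Choose simple factors \(K_1,\ldots,K_s\) of \(\hG_{\ad}\),
one from each Galois orbit, and set
\[
                       r(G)=\sum_{i=1}^s\rk K_i .
\]
This is at most the absolute semisimple rank of \(G\), with equality
for inner forms of split groups. Write \(v(n)\) for the \(2\)-adic
valuation of \(n\).

\begin{maintheorem}\label{thm:main}
Let \(F\) be any nonarchimedean local field, let \(G\) be a connected
reductive \(F\)-group, and let \(\phi\) be a Langlands parameter
for \(G\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item One has \(|A_\phi|\le\beta(K_1)\cdots\beta(K_s)\).
\item If \(G\) is an inner form of a split group with irreducible root
system, then \(|A_\phi|\) is at most the number attached to the type
of \(G\) below.
\[
\begin{array}{c|ccccc}
\text{type}&A_n&B_n&C_n&D_n\ (n\text{ odd})&D_n\ (n\text{ even})\\ \hline
\text{bound}\rule{0pt}{2.6ex}&(n+1)^2&2^{\,n+1+v(n)}&2^{2n}&2^{2n-2}
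   &2^{\,2n-1+v(n)}
\end{array}
\]
\[
\begin{array}{c|ccccc}
\text{type}&G_2&F_4&E_6&E_7&E_8\\ \hline
\text{bound}\rule{0pt}{2.6ex}&8&48&3^6&2^{11}&2^{15}
\end{array}
\]
In every type the bound is attained, over a suitable \(F\), by a
discrete parameter of the split simply connected group which is trivial
on \(\SL_2(\C)\).
\item The parameter \(\phi\) has at most \(4^{r(G)}\) relevant
enhancements. Equality is possible only if every simple factor of \(G\)
has type \(C_n\), where we include \(C_1=A_1\) and \(C_2=B_2\). For
every \(n\), equality occurs for \(\Sp_{2n}\) over a suitable \(F\).
\end{enumerate}
\end{maintheorem}

Corollary~\ref{cor:order-bound} proves (i).
Propositions~\ref{prop:exceptional}, \ref{prop:E6}
and~\ref{prop:classical} give the upper bounds in (ii), and
Theorem~\ref{thm:sharp} shows that they are attained.
Theorem~\ref{thm:enhancements} proves (iii).
Appendix~\ref{app:unitary} shows that (i) is sharp for all special
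unitary groups.

Part (iii) is a theorem about parameters. It bounds \(L\)-packets
wherever they are known to be indexed by enhancements.
Corollary~\ref{cor:self-twists} gives a consequence for the
representations of every \(G(F)\) which needs no such assumption. The
table in (ii) concerns the order of \(A_\phi\). We do not determine the
largest number of enhancements separately for each type.

\subsection{Relation to earlier work}

The columns \(A_n\) and \(C_n\) of the table are classical. For
\(\SL_n\), the group \(A_\phi\) is a group of self-twists \cite{GK}.
For symplectic and special orthogonal groups, it is an elementary
abelian \(2\)-group which is read off from the standard representation
\cite{ArthurBook}. Keys \cite{Keys} classified the \(R\)-groups of the
unitary principal series of Chevalley groups. We know of no earlier
sharp bound which is uniform in \(G\), or which covers all parameters
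of the spin groups or of the types \(F_4,E_6,E_7,E_8\).

Passing to the centralizers of successive normal subgroups of \(W_F\)
is the basis of the reduction to depth zero in \cite{DHKM,DF}, and of
its form for enhanced parameters in \cite{Mishra}. When the residue
characteristic is prime to the order of the Weyl group, the wild steps
lead to Levi subgroups and create no components. Here every step may
create components.

The use of Smith theory to relate finite subgroups of a Lie group to
its torsion goes back to Borel \cite{Borel}. We use the description of
the cohomology of Lie groups due to Kac \cite{Kac}. The finite
subgroups which attain our bounds in types \(G_2,E_6,E_7,E_8\) come
from \cite{Alekseevskii,Griess,CLSS}. The new assertion in those types
is that no parameter does better.

\section{Conventions and torsion invariants}\label{sec:conventions}

Two kinds of data enter the argument. The parameter supplies a finite
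solvable group of automorphisms of the adjoint dual group, together
with a commuting copy of \(\SL_2\). The topology of the dual group
supplies the invariant which bounds the components of their common
fixed group.

\begin{convention}[Groups and parameters]
Complex reductive groups may be disconnected. The rank of such a group
is the rank of its identity component. Cohomology is singular
cohomology in the complex topology. For a finite group \(A\), we write
\(k(A)\) for its number of conjugacy classes. The residue
characteristic of \(F\) is \(p\). A parameter is continuous and
Frobenius-semisimple on \(W_F\), and algebraic on \(\SL_2(\C)\).
\end{convention}

\subsection{Parameters and fixed groups}

\begin{definition}[Solvable datum]
A \emph{solvable datum} for a complex reductive group \(M\) is a finite
solvable subgroup \(H\subset\Aut(M)\) together with an algebraic
homomorphism \(\gamma:\SL_2(\C)\to M^H\). We put
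\[
                  S(M,H,\gamma)=Z_{M^H}(\gamma).
\]
If \(M\) is connected and adjoint, the datum is \emph{inner} when
\(H\subset M\).
\end{definition}

\begin{lemma}[Reduction to simple adjoint groups]\label{lem:reduction}
Let \(\phi\) be a parameter for \(G\), and let \(S\) be the fixed group
of its conjugation action on \(K=\hG_{\ad}\). Then \(A_\phi\) is a
subgroup of \(\pi_0(S)\), and
\[
                  S\simeq\prod_{i=1}^s S(K_i,H_i,\gamma_i)
\]
for suitable solvable data. They are inner if \(G\) is an inner form of
a split group.
\end{lemma}
\begin{proof}
The map \(S_\phi\to S\) has kernel \(Z(\hG)^{W_F}\). It is surjective
on Lie algebras, because the Lie algebra of \(\hG\) is the equivariant
direct sum of its center and the Lie algebra of \(K\). Its image is
therefore open, and \(A_\phi\subset\pi_0(S)\).

Let \(\mathcal H\) be the Zariski closure of the image of \(W_F\) in
\(\Aut(K)\). The image of inertia is finite, solvable and normal, and
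Frobenius acts by a semisimple element. Hence \(\mathcal H\) is
solvable and \(\mathcal H^\circ\) is a torus. By
\cite[Lemme~5.11]{BS64}, some finite subgroup of \(\mathcal H\) meets
every component. Its products with the torsion subgroups
\(\mathcal H^\circ[m!]\) form an increasing sequence of finite groups
with dense union. By the descending chain condition, one of them, say
\(H\), satisfies \(K^H=K^{\mathcal H}\).

Let \(H_i\) be the group of automorphisms of \(K_i\) induced by its
stabilizer in \(H\). Projection identifies \(K^H\) with
\(\prod_iK_i^{H_i}\). Take for \(\gamma_i\) the projection of
\(\phi|_{\SL_2(\C)}\) to \(K_i\). For an inner form of a split group,
\(\mathcal H\) lies in \(K\).
\end{proof}

\subsection{Torsion numbers}

Let \(M\) be connected reductive, with maximal torus \(T\). The space
\(M/T\) is homotopy equivalent to the flag variety. For a prime
\(\ell\), put
\[
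 \Ch_\ell(M)=H^*(M/T,\F_\ell)\big/\bigl(c_1(\chi):\chi\in X^*(T)\bigr),
 \qquad t_\ell(M)=\dim\Ch_\ell(M).
\]
By a theorem of Grothendieck, \(\Ch_\ell(M)\) is the Chow ring of \(M\)
modulo \(\ell\); see \cite{Kac}. We call \(\ell\) a \emph{torsion
prime} of \(M\) if \(t_\ell(M)>1\), and put
\(t(M)=\prod_\ell t_\ell(M)\). It follows from the definition that
\(t_\ell\) is multiplicative on direct products and that
\(t_\ell(M)=t_\ell(M_{\der})\). It is unchanged by a central isogeny of
degree prime to \(\ell\).

\begin{theorem}[Cohomology of reductive groups]\label{thm:kac}
Let \(M\) be a connected complex reductive group.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item The number \(t_\ell(M)\) is a power of \(\ell\), and
\(\dim H^*(M,\F_\ell)=2^{\rk M}t_\ell(M)\).
\item A torsion prime of \(M\) divides \(|\pi_1(M_{\der})|\) or is a
torsion prime of the simply connected cover of a simple factor. The
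groups \(\SL_n\) and \(\Sp_{2n}\) have no torsion prime, and
\(\Spin_n\) has no odd torsion prime.
\item The values of \(t\) include the following.
\[
\begin{array}{c|cccc}
M&\PGL_n&\SO_{2n+1}&\PSp_{2n}&\PSO_{2n}\\ \hline
t(M)\rule{0pt}{2.6ex}&n&2^n&2^{1+v(n)}&2^{\,n-1+v(n)}
\end{array}
\]
\[
\begin{array}{c|ccccccc}
M&G_2&F_4&E_6^{\scn}&E_6^{\ad}&E_7^{\scn}&E_7^{\ad}&E_8\\ \hline
t(M)\rule{0pt}{2.6ex}&2&2\cdot3&2\cdot3&2\cdot3^3&2^3\cdot3&2^4\cdot3
   &2^7\cdot3^2\cdot5
\end{array}
\]
The algebras \(\Ch_2(G_2)\) and \(\Ch_3(F_4)\) are each generated by
one element, of cohomological degree \(6\) and \(8\) respectively.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (i) and (iii) are in \cite{Kac}. The table of generators and
relations is reproduced in \cite[\S4]{PSZ}. For (ii), see
\cite{Borel}.
\end{proof}

If \(N\) is a connected normal subgroup of \(M\), then (i) and the
spectral sequence of the principal bundle \(M\to M/N\) give
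\begin{equation}\label{eq:extension}
                  t_\ell(M)\le t_\ell(N)\,t_\ell(M/N).
\end{equation}

\begin{definition}[The invariants \(b_\ell\) and \(\beta\)]
For a possibly disconnected reductive group \(M\), put
\[
 b_\ell(M)=|\pi_0(M)|\,2^{\rk M}\,t_\ell(M^\circ),\qquad
 \beta(M)=|\pi_0(M)|\,2^{\rk M}\,t(M^\circ).
\]
\end{definition}

Thus \(b_\ell(M)=\dim H^*(M,\F_\ell)\), and \(b_\ell(M)\le\beta(M)\).

\subsection{Automorphisms of prime order}

A semisimple automorphism \(\sigma\) of a connected reductive group
\(M\) preserves a maximal torus \(T\) and a Borel subgroup containing
it. The group \(M^\sigma\) is reductive, and \((T^\sigma)^\circ\) is a
maximal torus of it. It is connected if \(M\) is simply connected
\cite[\S\S7--8]{Steinberg}. We also need the following part of the
classification by Kac coordinates; see \cite{Reeder}.

\begin{proposition}[Fixed groups in prime order]\label{prop:kac-coordinates}
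Let \(M\) be connected and almost simple, let \(\sigma\) be an
automorphism of prime order \(q\), and put \(N=(M^\sigma)^\circ\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item Suppose that \(\sigma\) is inner. Then either \(N\) is a proper
Levi subgroup and \(\pi_1(N_{\der})\) embeds in \(\pi_1(M)\), or \(N\)
is semisimple and \(|\pi_1(N)|\) divides \(q\,|\pi_1(M)|\). In the
second case, if \(M\) is classical, then \(q=2\) and all factors of
\(N\) are classical. If \(M\) is exceptional, the semisimple \(N\) are
as follows.
\[
\begin{array}{c|ccccc}
 &G_2&F_4&E_6&E_7&E_8\\ \hline
q=2\rule{0pt}{2.6ex}&A_1A_1&B_4,\ C_3A_1&A_5A_1&A_7,\ D_6A_1&D_8,\ E_7A_1\\
q=3&A_2&A_2A_2&A_2A_2A_2&A_5A_2&A_8,\ E_6A_2\\
q=5&&&&&A_4A_4
\end{array}
\]
\item Suppose that \(M\) is adjoint. The component group of the
centralizer of a semisimple element embeds in \(\pi_1(M)\). For inner
\(\sigma\) it is a \(q\)-group, and if \(N\) is semisimple, then the
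center of \(N\) has order \(q\).
\item Suppose that \(\sigma\) is outer and \(M\) is simply connected.
Then \(|\pi_1(N_{\der})|\) divides \(q\). If \(q=2\), all factors of
\(N\) are classical, or \((M,N)\) has type \((E_6,F_4)\). Otherwise
\(q=3\), and \((M,N)\) has type \((D_4,G_2)\) or \((D_4,A_2)\).
\end{enumerate}
\end{proposition}

\section{One-step comparison and descent along a tower}\label{sec:descent}

The tower
\[
                 \SO_3\supset\Or_2\supset(\Z/2\Z)^2
\]
shows the two ways in which components arise. The first step trades the
torsion of \(\SO_3\) for a second component. The next step trades one
unit of rank for a further factor \(2\). All three groups have
\(\beta=4\). We prove that \(\beta\) never increases in such a step,
and then account for the factor \(\SL_2\).

\subsection{Torsion at the other primes}

\begin{proposition}[Coprime comparison]\label{prop:coprime}
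Let \(M\) be connected reductive, let \(\sigma\) be an automorphism of
prime order \(q\), and put \(N=(M^\sigma)^\circ\). Then
\(t_\ell(N)\le t_\ell(M)\) for every prime \(\ell\ne q\).
\end{proposition}
\begin{proof}
Choose \(T\) as before Proposition~\ref{prop:kac-coordinates}, and put
\(T_N=(T^\sigma)^\circ\). We show that
\begin{equation}\label{eq:flag-restriction}
          H^*(M/T,\F_\ell)\longrightarrow H^*(N/T_N,\F_\ell)
\end{equation}
is surjective. This map sends \(c_1(\chi)\) to \(c_1(\chi|_{T_N})\), so
it then induces a surjection \(\Ch_\ell(M)\to\Ch_\ell(N)\).

The map \eqref{eq:flag-restriction} depends only on the adjoint group
of \(M\). We may therefore take \(M\) simply connected. By the
K\"unneth formula, we may assume that \(\sigma\) permutes the simple
factors transitively. If there are \(q\) factors, projection to one of
them identifies \(N/T_N\) with the corresponding factor of \(M/T\), and
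surjectivity follows. Hence we may assume that \(M\) is almost simple.

Suppose first that \(N\) is a Levi subgroup. Choose a Borel subgroup
containing \(T\) for which \(N\) is standard. The Schubert cells of the
flag variety of \(N\) are then Schubert cells of the flag variety of
\(M\). This proves surjectivity for every Levi subgroup.

In general let \(R\) be the image of \eqref{eq:flag-restriction}, and
let \(N_{\scn}\) be the simply connected cover of \(N_{\der}\). The
group \(H^2(N/T_N,\Z)\) is the weight lattice of \(N_{\scn}\). The map
\(X^*(T)\to X^*(T_N)\) is surjective, and the image of \(X^*(T_N)\) in
the weight lattice has index \(|\pi_1(N_{\der})|\). This index divides
\(q\) by Proposition~\ref{prop:kac-coordinates}. Thus \(R\) contains
\(H^2(N/T_N,\F_\ell)\). The quotient of \(H^*(N/T_N,\F_\ell)\) by the
ideal generated by \(H^2\) is \(\Ch_\ell(N_{\scn})\). By induction on
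the degree, it suffices to prove that
\begin{equation}\label{eq:onto-chow}
                    R\longrightarrow\Ch_\ell(N_{\scn})
\end{equation}
is surjective. This is automatic unless \(\ell\) is a torsion prime of
\(N_{\scn}\). Proposition~\ref{prop:kac-coordinates} and
Theorem~\ref{thm:kac} leave four cases for \((M,N,\ell)\):
\[
 (E_8,E_7A_1,3),\qquad (E_8,E_6A_2,2),\qquad
 (E_6,F_4,3),\qquad (D_4,G_2,2).
\]

In the first two cases let \(E\) be the exceptional factor of
\(N_{\scn}\). Restriction identifies \(\Ch_\ell(N_{\scn})\) with
\(\Ch_\ell(E)\). Since \(E\) is the derived group of a Levi subgroup of
\(M\) containing \(T\), the Levi case shows that \eqref{eq:onto-chow}
is surjective.

In the last two cases \(\sigma\) preserves a pinning. Let \(Q\) be a
standard parabolic subgroup for which \(M/Q\) is the Cayley plane, of
dimension \(16\), respectively the quadric of dimension \(6\). Put
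\(P=Q\cap N\). Then \(N/P\) is a smooth hyperplane section of \(M/Q\).
The derived Levi of \(P\) is \(\Spin_7\), respectively \(\SL_2\), and
\(\ell\) is not a torsion prime of it. By the Leray--Hirsch theorem,
\(H^*(N/T_N,\F_\ell)\) is generated by \(H^2\) and
\(H^*(N/P,\F_\ell)\). The generator of \(\Ch_\ell(N)\) therefore comes
from \(H^8(N/P,\F_3)\), respectively \(H^6(N/P,\F_2)\).

The first of these groups is restricted from \(M/Q\) by the Lefschetz
hyperplane theorem. The second is spanned by the class of a plane in
the five-dimensional quadric. This is the restriction of the class of a
projective \(3\)-space in the six-dimensional quadric. In both cases
the generator lies in the image of \(R\).
\end{proof}

\begin{theorem}[The invariant does not increase in one step]
\label{thm:one-step}
Let \(M\) be a complex reductive group, let \(q\) be a prime, and let
\(\sigma\) be an automorphism of \(M\) with \(\sigma^q=1\). Then
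\[
          b_q(M^\sigma)\le b_q(M),\qquad \beta(M^\sigma)\le\beta(M).
\]
\end{theorem}
\begin{proof}
For a smooth action of \(\Z/q\Z\) on a manifold \(X\), the Smith--Floyd
inequality states that
\(\dim H^*(X^{\Z/q\Z},\F_q)\le\dim H^*(X,\F_q)\); see
\cite[Chapter~III]{Bredon}. This is the first assertion. For the
second, write
\[
        \beta(M^\sigma)=b_q(M^\sigma)
               \prod_{\ell\ne q}t_\ell\bigl((M^\sigma)^\circ\bigr).
\]
If \(\sigma\) is trivial on \(M^\circ\), the remaining factors are
those of \(\beta(M)\). Otherwise apply Proposition~\ref{prop:coprime}
to \(M^\circ\).
\end{proof}

\subsection{The factor \texorpdfstring{\(\SL_2\)}{SL2}}

\begin{lemma}[The last step]\label{lem:SL2}
Let \(M\) be complex reductive and let \(\gamma:\SL_2(\C)\to M\) be an
algebraic homomorphism. Then \(|\pi_0(Z_M(\gamma))|\le b_2(M)\).
\end{lemma}
\begin{proof}
The index of \(Z_{M^\circ}(\gamma)\) in \(Z_M(\gamma)\) is at most
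\(|\pi_0(M)|\), so we may assume that \(M\) is connected. Choose a
central isogeny \(Z(M)^\circ\times\prod_jM_j\to M\) with each \(M_j\)
simply connected and almost simple. The homomorphism \(\gamma\) lifts,
with components \(\gamma_j\). Since \(\SL_2(\C)\) is connected, the
centralizer of the lift maps onto \(Z_M(\gamma)\). Thus
\(|\pi_0(Z_M(\gamma))|\le\prod_ja_j\), where
\(a_j=|\pi_0(Z_{M_j}(\gamma_j))|\).

The \(a_j\) are the orders of the equivariant fundamental groups of
nilpotent orbits \cite[\S\S6.1 and~8.4]{CM}. For \(\SL_n\) one has
\(a_j\le n\), and for \(\Sp_{2n}\) one has \(a_j\le2^n\). For
\(\Spin_n\) with \(n\ge7\), one has \(a_j\le2^{\max(1,a)}\), where
\(a\le\sqrt n\) is the number of distinct odd parts of the Jordan type.
For \(E_6,E_7,E_8\), the number \(a_j\) is at most \(18\), \(12\),
\(120\). In all these cases \(a_j\le2^{\rk M_j}\).

For \(G_2\) and \(F_4\), the number \(a_j\) is at most \(6\) and
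\(24\), hence at most \(2^{\rk M_j+1}\). A factor of either type has
trivial center. It is therefore a direct factor of \(M\), and
contributes a factor \(2\) to \(t_2(M)\).
\end{proof}

\subsection{Iteration along a composition series}

\begin{theorem}[Descent]\label{thm:descent}
Let \((H,\gamma)\) be a solvable datum for a complex reductive group
\(M\), and put \(S=S(M,H,\gamma)\). For every subnormal subgroup \(H'\)
of \(H\),
\[
       |\pi_0(S)|\le b_2(M^H)\le\beta(M^{H'})\le\beta(M).
\]
If \(D\subset\Aut(M)\) is a finite \(q\)-group, then
\(b_q(M^D)\le b_q(M)\).
\end{theorem}
\begin{proof}
Choose a composition series \(1=H_0\subset\cdots\subset H_d=H\) through
\(H'\), and put \(M_i=M^{H_i}\). The group \(H_{i+1}/H_i\) has prime
order. It acts on \(M_i\) with fixed group \(M_{i+1}\). By
Theorem~\ref{thm:one-step}, the sequence \(\beta(M_i)\) does not
increase. Lemma~\ref{lem:SL2} gives
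\(|\pi_0(S)|\le b_2(M_d)\le\beta(M_d)\). For the last assertion, apply
the first inequality of Theorem~\ref{thm:one-step} along a composition
series of \(D\).
\end{proof}

\begin{corollary}[The general bound on the order]\label{cor:order-bound}
For every parameter, \(|A_\phi|\le\prod_i\beta(K_i)\).
\end{corollary}
\begin{proof}
Combine Lemma~\ref{lem:reduction} with Theorem~\ref{thm:descent}.
\end{proof}

\begin{corollary}[Toral subgroups]\label{cor:toral}
In Theorem~\ref{thm:descent}, suppose that \(M\) is connected. If a
subgroup \(D\subset S\) lies in a torus of \(M\), then its image in
\(\pi_0(S)\) has order at most \(2^{\rk M}\).
\end{corollary}
\begin{proof}
The group \(L=Z_M(D)^\circ\) is reductive of maximal rank and is stable
under \(H\). It contains the image of \(\gamma\), and its center
contains \(D\). Hence \(D\subset Z(L)^H\subset S\). The center of a
simply connected almost simple group of rank \(n\) has order at most
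\(n+1\le2^n\). Consequently \(\beta(Z(L))\le2^{\rk M}\). Apply
Theorem~\ref{thm:descent} to \(Z(L)\).
\end{proof}

\section{Exceptional groups}\label{sec:exceptional}

For \(E_8\), the general bound is \(45\cdot2^{15}\). It is not
attained, because the first step of a tower cannot retain the torsion
at all primes together. Examining that step gives the exact bound in
types \(F_4,E_7,E_8\). Type \(E_6\) requires a second step.

\subsection{The first step}

\begin{lemma}[Centralizers of elements of prime order]\label{lem:first-step}
Let \(K\) be simple and adjoint, and let \(\sigma\in K\) have prime
order \(q\). If \(K\) has type \(F_4\), \(E_7\) or \(E_8\), then
\(\beta(K^\sigma)\) is at most \(48\), \(2^{11}\) or \(2^{15}\)
respectively. If \(K\) has type \(E_6\), then
\(\beta(K^\sigma)\le576\), unless \(q=3\) and \(K^\sigma\) has type
\(A_2A_2A_2\).
\end{lemma}
\begin{proof}
Put \(N=(K^\sigma)^\circ\). It has the same rank as \(K\), so
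Proposition~\ref{prop:coprime} and Theorem~\ref{thm:one-step} give
\(t_\ell(N)\le t_\ell(K)\) for every prime \(\ell\). We read off the
possibilities for \(N\) from Proposition~\ref{prop:kac-coordinates},
and their torsion primes from Theorem~\ref{thm:kac}.

In type \(F_4\), the group \(K^\sigma\) is connected and has at most
one torsion prime. Hence \(t(N)\le3\) and \(\beta(K^\sigma)\le48\).

In type \(E_8\), the group \(K^\sigma\) is connected, and we must show
that \(t(N)\le2^7\). This holds if \(N\) has at most one torsion prime.
Otherwise \(N\) has a factor \(E_6\) or \(E_7\). If \(N\) is a Levi
subgroup, its derived group is simply connected and \(t(N)\le24\). For
\(E_6A_2\) one has \(t_2(N)=2\) and \(t_3(N)\le9\). For \(E_7A_1\),
apply \eqref{eq:extension} to the normal subgroup \(\SL_2\) to obtain
\(t(N)\le48\).

In type \(E_7\), suppose first that \(3\) is not a torsion prime of
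\(N\). Then \(\beta(K^\sigma)=b_2(K^\sigma)\le b_2(K)=2^{11}\). For
\(q=2\) the inequality is Theorem~\ref{thm:one-step}, and for odd \(q\)
it holds because \(K^\sigma=N\). In the remaining cases \(N\) is a Levi
subgroup of type \(E_6\), or has type \(A_5A_2\). The first has simply
connected derived group, so \(t(N)=6\). The second has an isogeny of
degree \(3\) onto \(\PGL_6\times\PGL_3\), so \(t_2(N)=2\) and
\(t(N)\le6\). In both cases
\(\beta(K^\sigma)\le2\cdot2^7\cdot6<2^{11}\).

In type \(E_6\), suppose that \(N\) is a Levi subgroup. Then
\(|\pi_1(N_{\der})|\) divides \(3\), and we claim that \(t(N)\le3\).
If \(N\) has type \(D_4\) or \(D_5\), its only torsion prime is \(2\),
and \(t(N)\le2\). Otherwise all its factors have type \(A\), and we may
assume that \(N_{\der}\) is the quotient of their product by a central
\(\mu_3\). This \(\mu_3\) projects injectively to a factor \(\SL_m\)
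with \(m=3\) or \(6\). The product of the other factors embeds in
\(N_{\der}\) with quotient \(\SL_m/\mu_3\), and \eqref{eq:extension}
proves the claim. Hence \(\beta(K^\sigma)\le3\cdot2^6\cdot3=576\).

Finally, let \(N\) have type \(A_5A_1\). Then \(K^\sigma=N\) has an
isogeny of degree \(2\) onto \(\PGL_6\times\PGL_2\). Thus
\(t_3(N)=3\), and \(\beta(K^\sigma)\le2^6\cdot6=384\).
\end{proof}

\begin{proposition}[Types \(G_2,F_4,E_7,E_8\)]\label{prop:exceptional}
Let \(K\) be adjoint of type \(G_2\), \(F_4\), \(E_7\) or \(E_8\). For
every solvable datum, \(\pi_0(S(K,H,\gamma))\) has order at most \(8\),
\(48\), \(2^{11}\) or \(2^{15}\) respectively.
\end{proposition}
\begin{proof}
For \(G_2\) one has \(\beta(K)=8\). In the other types, if \(H=1\),
Theorem~\ref{thm:descent} gives the bound \(b_2(K)\), which is \(32\),
\(2^{11}\) or \(2^{15}\). If \(H\ne1\), it has a subnormal subgroup
\(H'\) of prime order. Every automorphism of \(K\) is inner, so
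Theorem~\ref{thm:descent} and Lemma~\ref{lem:first-step} apply.
\end{proof}

\subsection{The second step in type \texorpdfstring{\(E_6\)}{E6}}

\begin{proposition}[Type \(E_6\)]\label{prop:E6}
Let \(K\) be adjoint of type \(E_6\), let \((H,\gamma)\) be an inner
solvable datum, and put \(S=S(K,H,\gamma)\). Then
\(|\pi_0(S)|\le3^6\).
\end{proposition}
\begin{proof}
Suppose that \(|\pi_0(S)|>3^6\). Since \(b_2(K)=128\), the group \(H\)
is nontrivial. Let \(P\) be its Fitting subgroup. Every subgroup of
\(P\) is subnormal in \(H\). By Theorem~\ref{thm:descent} and
Lemma~\ref{lem:first-step}, every element of prime order in \(P\) has
order \(3\) and centralizer of type \(A_2A_2A_2\). In particular \(P\)
is a \(3\)-group. Such an element has eigenspaces of dimensions
\(24,27,27\) on the Lie algebra of \(K\), so its trace is \(-3\).

Suppose that \(P\) is cyclic. The Fitting subgroup of a solvable group
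contains its centralizer, so \(H/P\) embeds in \(\Aut(P)\). This group
is abelian of order \(2\cdot3^a\) for some \(a\). Since \(P\) contains
every normal \(3\)-subgroup of \(H\), we obtain \(|H/P|\le2\). The
group \(K^P\) is the centralizer of one semisimple element, and has at
most three components. Repeated use of Proposition~\ref{prop:coprime}
gives \(t_2((K^P)^\circ)\le2\). Therefore
\[
       |\pi_0(S)|\le b_2(K^H)\le b_2(K^P)\le3\cdot2^6\cdot2<3^6,
\]
a contradiction.

Thus \(P\) is a noncyclic \(3\)-group, and has a normal subgroup
isomorphic to \((\Z/3\Z)^2\) \cite[III.7.5]{Huppert}. That subgroup
lies in the second center of \(P\). Let \(D\) be the set of elements of
order dividing \(3\) in the second center. It is a subgroup, since the
second center has class at most two and odd order. It is normal in
\(H\), and \(|D|\ge9\). Averaging traces gives
\[
            \dim K^D=\frac{78-3(|D|-1)}{|D|}=\frac{81}{|D|}-3 .
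\]
Hence \(|D|\) is \(9\) or \(27\). The centralizer of a finite
\(3\)-group in a connected reductive group has a \(3\)-group of
components \cite[Proposition~A.4]{JMO}. Also
\begin{equation}\label{eq:E6-smith}
                   b_3(K^D)\le b_3(K)=2^6\cdot3^3
\end{equation}
by Theorem~\ref{thm:descent}. If \(|D|=27\), then \(K^D\) is a finite
\(3\)-group of order at most \(1728\), hence at most \(3^6\). It
contains \(S\), a contradiction.

We are left with \(D=\langle\sigma,\tau\rangle\) of order \(9\) and
\(\dim K^D=6\). If \(\tau\) permuted the three factors of
\((K^\sigma)^\circ\), this dimension would be \(8\). So \(\tau\) acts
on each factor by an inner automorphism, and \(T=(K^D)^\circ\) is a
maximal torus. In particular \(\gamma\) is trivial. The group \(H\)
normalizes \(T\). Let \(\overline H\) and \(\overline S\) be the images
of \(H\) and \(S\) in the Weyl group. They commute, and
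\(|\overline S|\) divides \(27\) by \eqref{eq:E6-smith}. Moreover
\[
 |\pi_0(S)|\le|\overline S|\,|\pi_0(T^H)|,\qquad
 |\pi_0(T^H)|\le\beta(T)=64 .
\]
Since \(9\cdot64<3^6\), we must have \(|\overline S|=27\).

The Weyl group has order \(2^7\cdot3^4\cdot5\). The centralizers of its
involutions have orders \(1440\), \(192\), \(96\) and \(1152\), and an
element of order \(5\) has a centralizer of order \(10\) \cite{Carter}.
None of these is divisible by \(27\), so \(\overline H\) is a
\(3\)-group. The group \(\pi_0(T^H)\) is dual to the torsion in the
coinvariants of \(X^*(T)\), and is killed by \(|\overline H|\). It is
therefore a \(3\)-group of order at most \(64\), hence at most \(27\).
This gives \(|\pi_0(S)|\le3^6\), the final contradiction.
\end{proof}

\section{Classical groups}\label{sec:classical}

For dual groups of types \(B\) and \(C\), the general bound is already
the one in Theorem~\ref{thm:main}(ii). Type \(D\) needs more care for
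two reasons. In odd rank, inner data do not attain the general bound.
In even rank, the component group can have order at least \(4^n\), so
its order alone does not give Theorem~\ref{thm:main}(iii).

\subsection{Centralizers in projective orthogonal groups}
\label{sec:orthogonal}

Let \(V\) be a quadratic space of dimension \(2n\), where \(n\ge4\).
Let \(\Gamma\subset\Or(V)\) be a reductive subgroup containing \(-1\).
Let \(S\) be the centralizer in \(\PSO(V)\) of its image in \(\PO(V)\),
and put \(A=\pi_0(S)\).

Write \(I\) for the set of isomorphism classes of orthogonal
irreducible constituents of the \(\Gamma\)-module \(V\), and put
\(m=|I|\). By Schur's lemma, \(Z_{\Or(V)}(\Gamma)\) is the product of a
connected group and one orthogonal group for each member of \(I\). Its
component group is \(\F_2^I\). Let \(B\) be the kernel of the
determinant on \(\F_2^I\), divided by the class of \(-1\).

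A lift \(g\in\SO(V)\) of an element of \(S\) satisfies
\(gxg^{-1}=\epsilon(x)x\) for a character
\(\epsilon:\Gamma/\{\pm1\}\to\{\pm1\}\). If \(X\) is the group of
characters so obtained, we have an exact sequence
\begin{equation}\label{eq:BAX}
       1\longrightarrow B\longrightarrow A\longrightarrow X
                                         \longrightarrow1 .
\end{equation}
The group \(X\) permutes the irreducible constituents of \(V\) by
twisting, and preserves their multiplicities. Its action on \(B\) is
induced by its permutation action on \(I\).

\begin{lemma}[The two factors]\label{lem:two-factors}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item If \(m\le n\), then \(|B|\le2^n\). If \(m>n\), then
\(|B|=2^{m-2}\). In particular \(|B|\le4^{n-1}\).
\item The stabilizer in \(X\) of an irreducible constituent of
dimension \(d\) has order dividing \(d^2\).
\end{enumerate}
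\end{lemma}
\begin{proof}
The first assertion of (i) is clear. If \(m>n\), some member of \(I\)
has dimension one and multiplicity one. Then the determinant is
nontrivial on \(\F_2^I\), and \(-1\) has a nonzero class in its kernel.

For (ii), let \(Y\) stabilize the constituent \(U\). The intertwiners
\(U\simeq U\otimes\epsilon\), for \(\epsilon\in Y\), form a projective
representation of \(Y\). For \(\epsilon\ne1\) the intertwiner is
conjugate to its negative, and has trace zero. The conjugation action
of \(Y\) on \(\End(U)\) is therefore a multiple of the regular
representation.
\end{proof}

\subsection{Orders}

\begin{proposition}[Inner data in classical types]\label{prop:classical}
Let \((H,\gamma)\) be an inner solvable datum for \(K\), and put
\(A=\pi_0(S(K,H,\gamma))\). Then \(|A|\) is at most
\[
 (n+1)^2,\qquad 2^{\,n+1+v(n)},\qquad 2^{2n},\qquad 2^{\,2n-1+v(n)}
\]
for \(K=\PGL_{n+1}\), \(\PSp_{2n}\), \(\SO_{2n+1}\), \(\PSO_{2n}\)
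respectively. For \(K=\PSO_{2n}\) with \(n\ge5\) odd, one has
\(|A|\le2^{2n-2}\).
\end{proposition}
\begin{proof}
The last three displayed numbers are the values of \(\beta(K)\). For
\(\PGL_{n+1}\), let \(\Gamma\subset\GL_{n+1}\) be the inverse image of
\(H\cdot\gamma(\SL_2(\C))\). Its centralizer in \(\GL_{n+1}\) is
connected. Thus \(A\) is the group of characters \(\epsilon\) with
\(\C^{n+1}\otimes\epsilon\simeq\C^{n+1}\) as \(\Gamma\)-modules. Each
of them occurs in \(\End(\C^{n+1})\), so there are at most
\((n+1)^2\).

Now let \(K=\PSO(V)\) with \(n\ge5\) odd. Use
Section~\ref{sec:orthogonal} for the inverse image
\(\Gamma\subset\SO(V)\) of \(H\cdot\gamma(\SL_2(\C))\). Since
\(\dim V\equiv2\pmod4\), there is an \(X\)-orbit of \(e\) constituents
of dimension \(d\) with \(4\nmid ed\). Here \(e\) is a power of \(2\).
By Lemma~\ref{lem:two-factors}(ii), either \(d\) is odd and
\(|X|\le2\), or \(d\equiv2\pmod4\) and \(|X|\le4\).

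If \(m\le n\), then \(|A|\le2^{n+2}\le2^{2n-2}\). If \(m>n\), then
\(|A|=2^{m-2}|X|\). This exceeds \(2^{2n-2}\) in only two cases.

In the first case \(m=2n\) and \(X=\{1,\epsilon\}\). Then \(V\) is a
sum of \(n\) pairs \(\chi\oplus\chi\epsilon\) with \(\chi^2=1\). Hence
\(\det V=\epsilon^n\ne1\).

In the second case \(m=2n-1\) and \(|X|=4\). There is a constituent of
even dimension. Thus \(V\) is the sum of an irreducible orthogonal
plane \(U\) and \(2n-2\) distinct quadratic characters. The group \(X\)
permutes these characters freely, and the product over each orbit is
trivial. Hence \(\det V=\det U\). This is nontrivial because \(\SO_2\)
is abelian.

Both cases contradict \(\Gamma\subset\SO(V)\).
\end{proof}

Orders as large as \(4^{n-1}\) in high rank require \(p=2\).

\begin{proposition}[Odd residue characteristic]\label{prop:odd-p}
If \(p\) is odd and \(G\) is an inner form of a split group of type
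\(C_n\), or of type \(D_n\) with \(n\ge4\), then
\(|A_\phi|\le2^{n+2}\).
\end{proposition}
\begin{proof}
Let \(\Gamma\subset\SO(V)\) be the inverse image of the Zariski closure
of the image of \(\phi\) in \(\hG_{\ad}\). Here \(\dim V\) is \(2n+1\)
or \(2n\). The group \(\Hom(W_F,\{\pm1\})\) has order \(4\), and
contains the ratio of any two one-dimensional orthogonal constituents.
There are thus at most four such constituents, and the number \(m\) of
orthogonal constituents is at most \(n+2\). For \(\SO_{2n+1}\), the
component group has order \(2^{m-1}\). For \(\PSO_{2n}\), one has
\(|X|\le4\), and \(|B|\le2^n\) by Lemma~\ref{lem:two-factors}.
\end{proof}

\subsection{Conjugacy classes in type \texorpdfstring{\(D\)}{D}}

\begin{proposition}[Class numbers]\label{prop:class-D}
Let \(K=\PSO_{2n}\) with \(n\ge4\), let \((H,\gamma)\) be any solvable
datum, and put \(S=S(K,H,\gamma)\). Every subgroup \(A'\) of
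\(A=\pi_0(S)\) satisfies \(k(A')<4^n\).
\end{proposition}
\begin{proof}
Suppose first that the image of \(H\) in \(\Out(K)\) has order at most
two. After a triality automorphism if \(n=4\), we may assume that
\(H\subset\PO(V)\). Then Section~\ref{sec:orthogonal} applies. Let
\(d\) be the least dimension of an irreducible constituent of \(V\).

Assume that \(d\ge2\). There are at most \(2n/d\) constituents, so
Lemma~\ref{lem:two-factors}(ii) gives \(|X|\le2nd\). If the class of
\(-1\) in \(\F_2^I\) is nonzero, then \(|B|\le2^{m-1}\le2^{2n/d-1}\).
If it is zero, every member of \(I\) has even multiplicity. Then
\(m\le\lfloor n/d\rfloor\le2n/d-1\), and the same bound holds. Thus
\(|A|\le nd\,2^{2n/d}\). The right side is a convex function of \(d\)
on \([2,2n]\), so
\[
                k(A')\le|A|\le\max(2n\cdot2^n,\ 4n^2)<4^n .
\]

Assume that \(d=1\). Then \(X\) has a free orbit on the constituents,
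so \(|X|\le2n\). Let \(\epsilon\ne1\) be in \(X\). It fixes no
one-dimensional constituent, and so has at most \(n\) orbits on \(I\).
It therefore has at most \(n\) Jordan blocks on \(\F_2^I\), and hence
on the subquotient \(B\). This gives \(|B^\epsilon|\le2^n\). Put
\(B'=B\cap A'\). A coset of \(B'\) in \(A'\) with image \(\epsilon\) in
\(X\) splits into \(|(B')^\epsilon|\) orbits under conjugation by
\(B'\). Therefore
\[
      k(A')\le|B|+\sum_{\epsilon\ne1}|B^\epsilon|
           \le4^{n-1}+(2n-1)2^n<4^n .
\]

It remains to treat \(n=4\) when some \(\theta\in H\) has order three
in \(\Out(K)\). Suppose that \(k(A')\ge256\). Theorem~\ref{thm:descent}
gives \(|A'|\le\beta(K)=512\). Let \(c\) be the order of the commutator
subgroup of \(A'\). There are \(|A'|/c\) linear characters, and every
other irreducible character has degree at least two. Hence
\[
           \frac12\le\frac{k(A')}{|A'|}\le\frac14+\frac{3}{4c}.
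\]
Thus \(c\le3\), and \(A'\) is supersolvable.

By \cite[Lemme~5.11]{BS64}, some finite subgroup of \(S\) has image
\(A'\). Choose a minimal such subgroup \(\Phi\). Then
\(\Phi\cap S^\circ\) lies in the Frattini subgroup of \(\Phi\), so
\(\Phi\) is supersolvable \cite[VI.8.6]{Huppert}.

The group \(K^\theta\) contains \(S\) and has rank two. It is
connected, because \(\Spin_8^\theta\) is connected and \(1-\theta\) is
bijective on the center of \(\Spin_8\). By Borel--Serre \cite{BS53}, a
finite supersolvable subgroup of a connected reductive group normalizes
a maximal torus. A Weyl group of rank at most two has order at most
\(12\). Hence a subgroup of index at most \(12\) in \(\Phi\) lies in a
torus. Corollary~\ref{cor:toral} gives \(|A'|\le12\cdot2^4<256\), a
contradiction.
\end{proof}

\section{Parameters attaining the bounds}\label{sec:sharpness}

Lemma~\ref{lem:reduction} and Propositions~\ref{prop:exceptional},
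\ref{prop:E6} and~\ref{prop:classical} prove the inequalities in
Theorem~\ref{thm:main}(ii). Duality exchanges types \(B\) and \(C\). To
attain the bounds, we first find finite subgroups with large finite
centralizers, and then realize them as Galois groups.

\begin{lemma}[Extremal finite subgroups]\label{lem:extremal}
Let \(G\) be split, simply connected and almost simple, and put
\(K=\hG\). There is a finite subgroup \(H\subset K\) such that
\(Z_K(H)\) is finite, of the order listed in
Theorem~\ref{thm:main}\textup{(ii)}. One may take for \(H\) the group
\((\Z/(n+1)\Z)^2\) in type \(A_n\), a \(3\)-group in type \(E_6\), the
group \((\Z/3\Z)^2\rtimes\{\pm1\}\) in type \(F_4\), and a \(2\)-group
in all other types.
\end{lemma}
\begin{proof}
In view of the upper bounds, it suffices to find a finite centralizer
of at least the stated order.

In \(\PGL_{n+1}\), take the image of the Heisenberg group. It is an
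irreducible subgroup isomorphic to \((\Z/(n+1)\Z)^2\), and centralizes
itself. In \(\SO_{2n+1}\), take the diagonal matrices with entries
\(\pm1\). In \(\PSO_{2n}\) with \(n\) odd, take the image of the
corresponding subgroup of \(\SO_{2n}\). These are abelian groups of
orders \(2^{2n}\) and \(2^{2n-2}\) with finite centralizers.

For an integer \(N=2^au\) with \(u\) odd, let
\(\Delta_N=(\Z/2\Z)^a\times(\Z/2\Z)^u\). Let \(U_N\) be the tensor
product of the regular representation of the first factor with the sum
of the \(u\) coordinate characters of the second. It is an orthogonal
sum of \(N\) distinct quadratic characters, and is stable under
twisting by the \(2^a\) characters of the first factor.

For \(\PSO_{2n}\) with \(n\) even, use the image of \(\Delta_{2n}\)
acting on \(U_{2n}\). Its determinant is trivial because
\(a=v(n)+1\ge2\). Each of the \(2^a\) twists is realized by a
permutation matrix, which can be moved into \(\SO_{2n}\) by a sign
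change. In \eqref{eq:BAX} we have \(|B|=2^{2n-2}\) and
\(|X|\ge2^{v(n)+1}\), and the centralizer is finite.

For \(\PSp_{2n}\), let \(Q_8\subset\Sp_2\) be the quaternion group, and
use the image of \(Q_8\times\Delta_n\) acting on \(\C^2\otimes U_n\).
This module is a sum of \(n\) distinct irreducible symplectic planes,
so the centralizer in \(\Sp_{2n}\) is \(\{\pm1\}^n\). Elements of
\(Q_8\) and permutation matrices realize \(4\cdot2^{v(n)}\) twists. The
projective centralizer is thus finite, of order at least
\(2^{n-1}\cdot4\cdot2^{v(n)}\).

The adjoint groups \(G_2\), \(E_6\) and \(E_8\) contain the Jordan
subgroups \((\Z/2\Z)^3\), \((\Z/3\Z)^3\) and \((\Z/2\Z)^5\). Their
centralizers have orders \(2^3\), \(3^6\) and \(2^{15}\)
\cite{Alekseevskii,Griess}. The adjoint group \(E_7\) contains a
subgroup \(E\simeq(\Z/2\Z)^2\) with centralizer \(E\times\PSO_8\)
\cite{Griess,CLSS}. The product of \(E\) with the subgroup of
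\(\PSO_8\) found above has a centralizer of order \(4\cdot2^9\).

Finally let \(K\) have type \(F_4\), with maximal torus \(T\). The
fourth power \(w\) of a Coxeter element satisfies \(w^2+w+1=0\) on the
root lattice \(X^*(T)\). Hence \(T^w\simeq(\Z/3\Z)^2\). The map \(1-w\)
multiplies squared lengths by three, whereas every root has at most
twice the minimal squared length. Thus no root lies in
\((1-w)X^*(T)\), and \(Z_K(T^w)^\circ=T\).

Let \(\iota\in K\) be a Chevalley involution, acting on \(T\) by
inversion, and put \(H=T^w\rtimes\langle\iota\rangle\). Its centralizer
is finite and contains \(T[2]\). For a lift \(\dot w\) of \(w\), write
\(\iota\dot w\iota^{-1}=y^2\dot w\) with \(y\in T\). Then \(y\dot w\)
commutes with \(\iota\) and with \(T^w\). Hence
\(|Z_K(H)|\ge3\cdot2^4\).
\end{proof}

\begin{theorem}[Sharpness]\label{thm:sharp}
For each type there are a nonarchimedean local field \(F\) and a
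discrete parameter \(\phi\) of the split simply connected group,trivial on \(\SL_2(\C)\), for which \(|A_\phi|\) is the number in
Theorem~\ref{thm:main}\textup{(ii)}. One may take \(F\) of
characteristic zero or of positive characteristic.
\end{theorem}
\begin{proof}
A continuous surjection from \(W_F\) onto the group \(H\) of
Lemma~\ref{lem:extremal} defines a parameter with \(A_\phi=Z_K(H)\). It
is discrete because this group is finite. In type \(A_n\), take
\(p\nmid n+1\) and \(\mu_{n+1}\subset F\), and use Kummer theory.

If \(H\) is a \(p\)-group, take residue characteristic \(p\). In
characteristic \(p\), the maximal pro-\(p\) quotient of the absolute
Galois group is free of infinite rank. In characteristic zero it is
free or a Demushkin group, of rank greater than \([F:\Q_p]\)
\cite[Chapter~VII, \S5]{NSW}. It then has free quotients whose rank
tends to infinity with that degree. So \(H\) is a quotient when \(F\)
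has characteristic \(p\) or large degree.

In type \(F_4\), take \(F\) of characteristic \(3\), or of degree at
least two over \(\Q_3\). Let \(F'/F\) be the unramified quadratic
extension. The \((-1)\)-eigenspace of \(\Gal(F'/F)\) on
\(F'^\times/F'^{\times3}\) has dimension at least two. Local class
field theory gives an extension of \(F\) with group
\((\Z/3\Z)^2\rtimes\{\pm1\}\).
\end{proof}

\section{Enhancements and self-twists}\label{sec:enhancements}

The example in \(\PSO_8\) has a component group of order \(512\), which
exceeds \(4^4\). What remains bounded by \(4^{r(G)}\) is the number of
conjugacy classes. A subgroup can have more classes than the whole
group, so we prove this bound for all subgroups of the adjoint
component group.

\begin{proposition}[Class numbers of all subgroups]\label{prop:classes}
In the notation of Lemma~\ref{lem:reduction}, every subgroup \(A'\) of
\(\pi_0(S)\) satisfies \(k(A')\le4^{r(G)}\). The inequality is strict
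unless every \(K_i\) is an odd special orthogonal group.
\end{proposition}
\begin{proof}
For a normal subgroup \(N\) of a finite group \(A'\), one has
\(k(A')\le k(N)\,k(A'/N)\) \cite{Gallagher}. Projecting successively to
the factors in Lemma~\ref{lem:reduction}, we are reduced to a solvable
datum for a simple adjoint group \(K\) of rank \(n\).

In type \(B_n\) with \(n\ge1\), Theorem~\ref{thm:descent} gives
\(|A'|\le\beta(K)=4^n\). In type \(A_n\) with \(n\ge2\), one has
\(\beta(K)=(n+1)2^n<4^n\). In type \(C_n\) with \(n\ge3\), one has
\(\beta(K)\le n2^{n+1}<4^n\). For \(G_2,F_4,E_6,E_7\), the values of
\(\beta(K)\) are \(8\), \(96\), \(3456\) and \(6144\), each less than
\(4^n\). For \(E_8\), Proposition~\ref{prop:exceptional} gives
\(|A'|\le2^{15}<4^8\). Type \(D_n\) with \(n\ge4\) is
Proposition~\ref{prop:class-D}.
\end{proof}

\begin{theorem}[The number of enhancements]\label{thm:enhancements}
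Part \textup{(iii)} of Theorem~\ref{thm:main} holds.
\end{theorem}
\begin{proof}
The relevant enhancements are the irreducible projective
representations of \(A_\phi\) with one fixed multiplier. Their number
is the number of conjugacy classes which are regular for that
multiplier, and so is at most \(k(A_\phi)\). The bound and the
condition for equality follow from Proposition~\ref{prop:classes}. For
\(\Sp_{2n}\), the parameter of Theorem~\ref{thm:sharp} has
\(A_\phi\simeq(\Z/2\Z)^{2n}\). All its \(4^n\) characters are relevant
to the split form.
\end{proof}

\begin{corollary}[Self-twists and restriction]\label{cor:self-twists}
Let \(G\) be any connected reductive \(F\)-group, and let \(\pi\) be an
irreducible smooth complex representation of \(G(F)\). There are at
most \(4^{r(G)}\) characters \(\chi\) of \(G(F)/G_{\der}(F)\) with
\(\pi\otimes\chi\simeq\pi\). If \(F\) has characteristic zero, the
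restriction of \(\pi\) to \(G_{\der}(F)\) has length at most
\(4^{r(G)}\).
\end{corollary}
\begin{proof}
Identify \(\C\) with \(\overline\Q_\ell\) for some \(\ell\ne p\).
Fargues and Scholze attach to \(\pi\) a semisimple parameter
\(\phi:W_F\to{}^LG\), compatibly with twisting by characters of the
torus \(G/G_{\der}\) \cite[Theorem~I.9.6]{FS}. Let \(S\) be its fixed
group in \(\hG_{\ad}\). For a lift \(g\in\hG\) of an element of \(S\),
the map \(w\mapsto g\phi(w)g^{-1}\phi(w)^{-1}\) is a cocycle in
\(Z(\hG)\). This defines a homomorphism
\[
                 \delta:S\longrightarrow H^1(W_F,Z(\hG)).
\]
It is trivial on the open image of \(S_\phi\). Its image is therefore
an abelian quotient of \(\pi_0(S)\), and has order at most
\(k(\pi_0(S))\le4^{r(G)}\).

The group \(G(F)/G_{\der}(F)\) is open in \((G/G_{\der})(F)\). Extend
each self-twist \(\chi\) to the latter group, and let
\(z_\chi\in H^1(W_F,Z(\hG))\) be the image of the parameter of the
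extension. Compatibility with twisting puts \(z_\chi\) in the image of
\(\delta\). By functoriality of the correspondence for tori, \(z_\chi\)
determines the restriction of \(\chi\) to every maximal torus of \(G\).
Regular semisimple elements are dense in \(G(F)\), so \(z_\chi\)
determines \(\chi\). This proves the first assertion.

In characteristic zero, \(Z(G)(F)\,G_{\der}(F)\) is an open normal
subgroup of \(G(F)\) with finite abelian quotient. By Clifford theory,
the restriction of \(\pi\) is semisimple of finite length, and the
dimension of its endomorphism algebra is the number of self-twists
\cite[\S2]{GK}. The length is at most this dimension.
\end{proof}

\appendix
\section{A unitary example involving several torsion primes}
\label{app:unitary}

Each bound in Theorem~\ref{thm:main}(ii) is at most \(b_2(\hG_{\ad})\)
or \(b_\ell(\hG_{\ad})\) for some odd \(\ell\). This might suggest
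replacing \(\beta\) in part (i) by \(\max_\ell b_\ell\). The following
example shows that the product over all torsion primes is needed, even
for an absolutely almost simple group.

\begin{proposition}[The general bound is attained for \(\SU_n\)]
Let \(n\ge3\), and suppose that the residue field of \(F\) has
cardinality congruent to \(-1\) modulo \(n\). The unramified
quasi-split group \(\SU_n\) has a tame discrete parameter with
\[
 A_\phi\simeq(\Z/2\Z)^{n-1}\rtimes\Z/n\Z,\qquad
 |A_\phi|=n2^{n-1}=\beta(\PGL_n).
\]
\end{proposition}
\begin{proof}
Let \(T\) be the diagonal torus of \(K=\PGL_n\). Let \(y\in T\) be the
class of \(\operatorname{diag}(1,\zeta,\ldots,\zeta^{n-1})\) for a
primitive \(n\)-th root of unity \(\zeta\), and let \(\theta\) be the
inverse transpose. The finite form of the \(L\)-group is \(\Aut(K)\).
Since \(\theta y\theta^{-1}=y^{-1}\), there is a parameter sending a
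generator of tame inertia to \(y\) and a Frobenius element to
\(\theta\).

The centralizer of \(y\) is \(T\rtimes\langle c\rangle\), where \(c\)
is the cyclic permutation matrix. The involution \(\theta\) fixes \(c\)
and inverts \(T\). Hence \(S_\phi=T[2]\rtimes\langle c\rangle\).
\end{proof}

For \(n=6\) this group has order \(192\), whereas \(b_2(\PGL_6)=64\)
and \(b_3(\PGL_6)=96\).

\end{document}
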